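\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\ind}[1]{\mathbf{1}_{\{#1\}}}
\renewcommand{\Re}{\operatorname{Re}}

\title{Random walks veering left: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Normand and Vir\'ag on the Hausdorff
dimension of the angles for which a veering planar random walk goes unusually
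far. Both bounds come from one elementary estimate on the Laplace transform of
the walk.
\end{abstract}

\section{Introduction}

\subsection{Model}

Consider a walker in the plane who rotates by an independent uniform angle
before each step. If we add the same bias $2\pi\theta$ to all the rotations,
then the $j$-th step gets multiplied by $e^{2i\pi j\theta}$. One sequence of
steps thus produces a walk for every $\theta$. For a given $\theta$, the
displacement at time $n$ is of order $\sqrt n$, but there are random values of
$\theta$ for which it reaches the order $\sqrt{n\log n}$ infinitely often.
Normand and Vir\'ag \cite{NV} found the Hausdorff dimension of the set of such
values, and our purpose is to give a simpler proof of their result.

\subsection{Notation and result}

The following notation is used throughout.

\begin{itemize}
\item Angles belong to $\T=\R/\Z$, which we identify with $[0,1)$. The distance
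from $t$ to $0$ in $\T$ is $\|t\|$, and the length of an arc $I$ is $|I|$.
Hausdorff dimension is denoted by $\dim$, with $\dim\emptyset=0$.
\item The steps $U_1,U_2,\dots$ are i.i.d.\ complex random variables whose law
is invariant under rotations. We assume that $\E e^{\kappa|U_1|}<\infty$ for
some $\kappa>0$, and that $\sigma^2:=\E[(\Re U_1)^2]>0$.
\item The walk with bias $\theta$ is
\[
S_n(\theta)=\sum_{j=1}^n U_je^{2i\pi j\theta}.
\]
\item For $\alpha>0$, we set $\phi(n)=\sqrt{2\alpha n\log n}$ and
\[
\cD_\alpha=\{\theta\in\T:\ |S_n(\theta)|>\sigma\phi(n)
\text{ for infinitely many } n\}.
\]
\end{itemize}

\begin{thm}[Normand and Vir\'ag]\label{th:main}
For every $\alpha>0$, with probability one,
\[
\dim\cD_\alpha=\max(1-\alpha,0).
\]
\end{thm}

After dividing the steps by $\sigma$, we may and shall assume that $\sigma=1$.
We write $a_n\sim b_n$ when $a_n/b_n\to1$. Constants in the $O$ notation may
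depend on the law of $U_1$ and on the fixed parameters $\alpha,\eps,s$, but not
on times or angles.

\subsection{Relation to earlier work}

The only previous proof that we know of is the original one \cite{NV}, which we
describe in its arXiv version. It rests on sharp estimates for the probability
that the walk is large at one or two given angles. These are computed for
Gaussian steps, and carried over to general steps by a fourth-order Lindeberg
principle and Bernstein's inequality. The walk is then sampled on a binary tree,
a variant of the theorem on limsup fractals \cite[Theorem 10.6]{MP} is applied,
and further estimates control the walk between the sampled times and angles.
Gaussian comparison and branching are also the tools in the recent work of
Michelen and Sawhney \cite{MS} on a related set, the points of convergence of a
random power series.

None of these steps is needed here. The main change is to replace the indicator
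that the walk is large by a truncated exponential of the walk. Expectations of
exponentials factorize over the steps, whatever their law, so the two-angle
estimate reduces to summing a geometric series.

The devices that we combine are known ones. Exponential weights go back to
Cram\'er's change of measure, and Salem and Zygmund \cite{SZ} used their first
two moments to study the maximum of a random trigonometric polynomial. Products
of independent weights of mean one are the subject of Kahane's theory
\cite{Kahane}. Truncating such a weight to control its second moment is the idea
of Berestycki's treatment of Gaussian multiplicative chaos \cite{Berestycki}.
Lemma \ref{lem:energy} is a form of Frostman's energy method, with the
Cauchy--Schwarz proof of \cite[Theorem 4.27]{MP}; see \cite{SS} for a similar
use on nested random sets, and \cite{PR} for energy criteria for limsup sets.
Geometric times and long independent blocks are borrowed from the classical
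proof of the law of the iterated logarithm. Finally, the first-moment covering
argument and the use of the Dirichlet kernel are common to our proof and
\cite{NV}. No result from these references is assumed below.

\section{Techniques}

\subsection{Outline of the article}

This section contains two tools: the Laplace transform estimate, and a criterion
for a random compact set to have large dimension. In Section \ref{sec:upper}, we
bound the walk over a short arc and over all times up to $n$ at once, which
gives a cover of $\cD_\alpha$.

In Section \ref{sec:lower}, we construct a random weight of mean one, carried by
the angles at which $S_n$ is large. Its height is about $n^\alpha$, and its
correlation length is about $1/n$. Correlations therefore add about
\[
n^\alpha\int_0^{1/n}t^{-s}\dd t\approx n^{\alpha+s-1}
\]
to its $s$-energy, which is negligible when $s<1-\alpha$. We get the lower bound
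by multiplying such weights over disjoint blocks of steps.

\subsection{Laplace transform}

Let us set, leaving the dependence on $n$ implicit,
\[
\lambda=\frac{\phi(n)}{n},\qquad v=n\lambda^2=\lambda\phi(n)=2\alpha\log n .
\]

\begin{lemma}\label{lem:laplace}
As $n\to\infty$, uniformly over $z_1,\dots,z_n\in\C$ of modulus at most
$2\lambda$,
\[
\E\exp\Big(\Re\sum_{j=1}^n z_jU_j\Big)\sim
\exp\Big(\frac12\sum_{j=1}^n|z_j|^2\Big).
\]
\end{lemma}

\begin{proof}
The variable $\Re U_1$ has mean $0$, variance $1$ and an exponential moment, so
$\log\E e^{x\Re U_1}=x^2/2+O(|x|^3)$ as $x\to0$. The variables $\Re(z_jU_j)$ are
independent, and distributed as $|z_j|\Re U_1$ by rotational invariance. Hence
the logarithms of the two sides differ by $O(n\lambda^3)$, which tends to $0$.
\end{proof}

\subsection{Energy and dimension}

\begin{lemma}\label{lem:energy}
Let $0<s<1$ and $\delta>0$. Let $K_1\supset K_2\supset\cdots$ be random compact
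subsets of $\T$, and let $f_k\geq0$ be jointly measurable random functions on
$\T$, with $f_k=0$ outside $K_k$. Suppose that for all $k,\theta,\theta'$,
\[
\E f_k(\theta)=1,\qquad \E[f_k(\theta)f_k(\theta')]\leq R_k(\theta'-\theta),
\]
where the deterministic functions $R_k\geq1$ satisfy
\begin{equation}\label{eq:R}
\int_\T\frac{R_k(t)-1}{\|t\|^s}\dd t\leq\delta .
\end{equation}
Then $\dim\bigcap_kK_k\geq s$ on an event of probability at least $1-5\delta$.
\end{lemma}

\begin{proof}
Consider the mass and the energy
\[
M_k=\int_\T f_k(\theta)\dd\theta,\qquad
\cE_k=\iint_{\T^2}\frac{f_k(\theta)f_k(\theta')}{\|\theta-\theta'\|^s}
\dd\theta\dd\theta' .
\]
By Fubini's theorem, $M_k$ has mean $1$ and variance at most
$\int_\T(R_k-1)\leq\delta$, while
$\E\cE_k\leq C:=\delta+\int_\T\|t\|^{-s}\dd t<\infty$. By the inequalities of
Chebyshev and Markov, each of the events
\[
A_k=\{M_k\geq1/2,\ \cE_k\leq C/\delta\}
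\]
has probability at least $1-5\delta$. So does the event that infinitely many
$A_k$ occur, on which we now work.

Let $J_1,J_2,\dots$ be open arcs covering $\bigcap_kK_k$. By compactness, they
cover $K_k$ for all large $k$, and we pick such a $k$ for which $A_k$ occurs. Let
$m_l$ be the integral of $f_k$ over $J_l\setminus(J_1\cup\dots\cup J_{l-1})$.
These sets are disjoint and have diameters at most $|J_l|$, so
$\sum_lm_l^2|J_l|^{-s}\leq\cE_k$. By Cauchy--Schwarz,
\[
\frac14\leq M_k^2=\Big(\sum_lm_l\Big)^2\leq\cE_k\sum_l|J_l|^s
\leq\frac C\delta\sum_l|J_l|^s .
\]
Thus every such cover has $\sum_l|J_l|^s\geq\delta/(4C)$, and the dimension is
at least $s$.
\end{proof}

\section{Upper bound}\label{sec:upper}

\subsection{Deviations in time and angle}

Fix $0<\eps<1$ in this section.

\begin{lemma}\label{lem:max}
Uniformly over arcs $I$ of length at most $1/(n\log n)$,
\[
\P\Big(\max_{m\leq n}\,\sup_{\theta\in I}|S_m(\theta)|\geq(1-\eps)\phi(n)\Big)
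=O\big(n^{-(1-4\eps)\alpha}\big).
\]
\end{lemma}

\begin{proof}
We extend the walk to the complex plane, and define, for $n$ large and $m\le n$,
\[
P_m(z)=\sum_{j=1}^mU_jz^j,\qquad F_m(z)=e^{(1-\eps)\lambda|P_m(z)|},\qquad
Y_m=\sup_{\theta\in I}F_m(e^{2i\pi\theta}).
\]
Let $r=\pi/(n\log n)$, let $\theta_0$ be the midpoint of $I$, and let $\Delta$
be the disc of radius $2r$ around $e^{2i\pi\theta_0}$.

\begin{enumerate}[wide]
\item Take $z\in\Delta$. For $j\leq n$, we have
$|z|^j\leq e^{2rn}=1+O(1/\log n)$, so Lemma \ref{lem:laplace} with
$z_j=\lambda z^j$ gives
\[
\E e^{\lambda\Re P_n(z)}\leq e^{v/2+O(1)}=O(n^\alpha).
\]
Now, $P_n(z)$ has the law of $\omega|P_n(z)|$, where $\omega$ is uniform on the
unit circle and independent of the steps. The left-hand side is therefore at
least $\P(\Re\omega\geq1-\eps)\,\E F_n(z)$. Hence $\E F_n(z)=O(n^\alpha)$,
uniformly on $\Delta$.

\item By the mean value property of $P_n$ and Jensen's inequality, $F_n(z)$ is
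at most the average of $F_n$ over the disc of radius $r$ around $z$. When
$z=e^{2i\pi\theta}$ with $\theta\in I$, this disc lies in $\Delta$. Thus $Y_n$
is at most $4$ times the average of $F_n$ over $\Delta$, and
$\E Y_n=O(n^\alpha)$.

\item The variable $Y_m$ is a fixed convex function of
$(U_1,\dots,U_m,0,\dots,0)\in\C^n$, and this vector is a martingale in $m$. So
$(Y_m)_{m\leq n}$ is a submartingale. By Doob's inequality, the probability in
the statement is at most
\[
e^{-(1-\eps)^2v}\,\E Y_n=O\big(n^{\alpha-2(1-\eps)^2\alpha}\big)
=O\big(n^{-(1-4\eps)\alpha}\big).\qedhere
\]
\end{enumerate}
\end{proof}

\subsection{Exceptional angles}

\begin{proof}[Proof of the upper bound in Theorem \ref{th:main}]
Let $n_k=\lceil(1+\eps)^k\rceil$. At stage $k\geq1$, cut $\T$ into
$\lceil n_k\log n_k\rceil$ equal arcs, and keep those for which the event of
Lemma \ref{lem:max} occurs with $n=n_k$. For large $k$, we have
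$\phi(n_{k-1})\geq(1-\eps)\phi(n_k)$. Hence, if $|S_m(\theta)|>\phi(m)$ for some
$m\in(n_{k-1},n_k]$, then $\theta$ lies in an arc kept at stage $k$. It follows
that, for every $k_0$, the arcs kept at the stages $k\geq k_0$ cover
$\cD_\alpha$.

Take $s>\max(1-(1-4\eps)\alpha,0)$. By Lemma \ref{lem:max},
\begin{equation}\label{eq:cover}
\E\sum_k\ \sum_{I\text{ kept at stage }k}|I|^s
=\sum_kO\big((n_k\log n_k)^{1-s}\,n_k^{-(1-4\eps)\alpha}\big)<\infty .
\end{equation}
Almost surely, the double sum is finite, so its tails tend to $0$ and
$\dim\cD_\alpha\leq s$. It remains to let $\eps\to0$ and
$s\to\max(1-\alpha,0)$ along a sequence.
\end{proof}

\begin{remark}
If $\alpha>1$ and $\eps$ is small, then \eqref{eq:cover} also holds with $s=0$.
Only finitely many arcs are then kept, so $\cD_\alpha$ is almost surely empty.
\end{remark}

\section{Lower bound}\label{sec:lower}

\subsection{Truncated exponential weights}

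There is nothing to prove if $\alpha\geq1$. So let $\alpha<1$, and fix
$0<\eps<1/2$ and $s$ such that
\begin{equation}\label{eq:s}
0<s<1-(1+2\eps)\alpha .
\end{equation}
For $z\in\C$, define
\[
w_n(z)=\frac1{Z_n}\,e^{\lambda\Re z}\,\ind{|\Re z-\phi(n)|\leq\eps\phi(n)},
\]
where the constant $Z_n$ is chosen so that $\E w_n(S_n(0))=1$. We shall see that
$Z_n>0$ for large $n$, and only such $n$ are considered. Since
$(U_je^{2i\pi j\theta})_j$ has the same law as $(U_j)_j$, the process $S_n$ is
stationary on $\T$. Hence $\E w_n(S_n(\theta))=1$ for all $\theta$, and
\[
\rho_n(t)=\E\big[w_n(S_n(\theta))\,w_n(S_n(\theta+t))\big]
\]
does not depend on $\theta$.

\begin{lemma}\label{lem:weights}
We have $Z_n\sim n^\alpha$. Moreover, each $\rho_n$ is bounded, and
\[
\int_\T\frac{(\rho_n(t)-1)^+}{\|t\|^s}\dd t\longrightarrow0
\qquad\text{as }n\to\infty .
\]
\end{lemma}

\begin{proof}
Let $\tau=(\log n)^2/n$. We first estimate $Z_n$, and then split the integral at
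$\|t\|=\tau$.

\begin{enumerate}[wide]
\item Write $X=\lambda\Re S_n(0)$, so that $Z_n=\E[e^X\ind{|X-v|\leq\eps v}]$.
By Lemma \ref{lem:laplace}, $\E e^{aX}\sim e^{a^2v/2}$ for $0\leq a\leq2$. In
particular $\E e^X\sim e^{v/2}$, whereas the truncation only removes
\[
\E\big[e^X\ind{|X-v|>\eps v}\big]
\leq\sum_\pm\E e^{X\pm\eps(X-v)-\eps^2v}\sim2e^{(1-\eps^2)v/2}.
\]
Therefore $Z_n\sim e^{v/2}=n^\alpha$.

\item For close angles, we use the truncation. Since
$w_n\leq e^{(1+\eps)v}/Z_n$ and each of the two factors in $\rho_n$ has mean
one, we have, for all $t$,
\[
\rho_n(t)\leq e^{(1+\eps)v}/Z_n=O\big(n^{(1+2\eps)\alpha}\big).
\]
The integral over $\{\|t\|<\tau\}$ is thus $O(n^{(1+2\eps)\alpha}\tau^{1-s})$,
which tends to $0$ by \eqref{eq:s}.

\item For distant angles, we drop the truncation and apply Lemma
\ref{lem:laplace} with $z_j=\lambda(1+e^{2i\pi jt})$. Summing a geometric series
gives
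\[
\frac12\sum_{j=1}^n|z_j|^2=v+\lambda^2\sum_{j=1}^n\cos(2\pi jt)
\leq v+\frac{\lambda^2}{|\sin\pi t|}\leq v+\frac{\lambda^2}{2\|t\|}.
\]
For $\|t\|\geq\tau$, the last term is at most $\alpha/\log n$. Uniformly in this
range, we get $\rho_n(t)\leq(1+o(1))e^v/Z_n^2=1+o(1)$. As $\|t\|^{-s}$ is
integrable, the integral over $\{\|t\|\geq\tau\}$ tends to $0$ as well.\qedhere
\end{enumerate}
\end{proof}

\subsection{End of the proof}

\begin{proof}[Proof of the lower bound in Theorem \ref{th:main}]
Fix $\delta>0$. We shall cut the steps into consecutive blocks, of deterministic
lengths $n_1<n_2<\cdots$. Write $N_k=n_1+\dots+n_k$ and
\[
R_k(t)=\prod_{l=1}^k\max(\rho_{n_l}(t),1),
\]
with $N_0=0$ and $R_0=1$.

\begin{enumerate}[wide]
\item Let us choose the lengths by induction. Given $n_1,\dots,n_{k-1}$, the
function $R_{k-1}$ is bounded, and $R_k-R_{k-1}=R_{k-1}(\rho_{n_k}-1)^+$. By
Lemma \ref{lem:weights}, we can take $n_k\geq N_{k-1}^2$ so large that
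\[
\int_\T\frac{R_k(t)-R_{k-1}(t)}{\|t\|^s}\dd t\leq2^{-k}\delta .
\]
Adding up these inequalities gives \eqref{eq:R} for all $k$.

\item The processes
\[
T_k(\theta)=\sum_{j=1}^{n_k}U_{N_{k-1}+j}\,e^{2i\pi j\theta},\qquad k\geq1,
\]
are independent, and $T_k$ has the law of $S_{n_k}$. Define
\[
f_k(\theta)=\prod_{l=1}^kw_{n_l}(T_l(\theta)),\qquad
K_k=\{\theta:\ |T_l(\theta)|\geq(1-\eps)\phi(n_l)\text{ for all }l\leq k\}.
\]
The sets $K_k$ are compact and decreasing, and $f_k$ vanishes outside $K_k$. By
independence, $\E f_k(\theta)=1$ and
\[
\E[f_k(\theta)f_k(\theta')]=\prod_{l=1}^k\rho_{n_l}(\theta'-\theta)
\leq R_k(\theta'-\theta).
\]
By Lemma \ref{lem:energy}, the set $K=\bigcap_kK_k$ has dimension at least $s$
with probability at least $1-5\delta$.

\item Let us check that the angles in $K$ are exceptional. For every
$\theta\in K$ and every $k$,
\[
|S_{N_k}(\theta)|
=\big|S_{N_{k-1}}(\theta)+e^{2i\pi N_{k-1}\theta}\,T_k(\theta)\big|
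\geq(1-\eps)\phi(n_k)-\sum_{j=1}^{N_{k-1}}|U_j| .
\]
Recall that $N_{k-1}\leq\sqrt{n_k}$. Hence $\phi(N_k)\sim\phi(n_k)$ and, by the
law of large numbers, the last sum is almost surely
$O(\sqrt{n_k})=o(\phi(n_k))$. The right-hand side, which does not involve
$\theta$, thus exceeds $(1-2\eps)\phi(N_k)$ for all large $k$. This shows that
$K\subset\cD_{(1-2\eps)^2\alpha}$ almost surely.
\end{enumerate}

The set $\cD_{(1-2\eps)^2\alpha}$ does not depend on $\delta$ or $s$. Letting
$\delta\to0$, and then $s$ increase to the bound in \eqref{eq:s}, we find that
$\dim\cD_{(1-2\eps)^2\alpha}\geq1-(1+2\eps)\alpha$ almost surely. For small
$\eps$, we may apply this with $\alpha/(1-2\eps)^2$ in place of $\alpha$, and get
\[
\dim\cD_\alpha\geq1-\frac{1+2\eps}{(1-2\eps)^2}\,\alpha
\qquad\text{almost surely.}
\]
Letting $\eps\to0$ along a sequence completes the proof.
\end{proof}

\end{document}
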